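\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand\cA{\mathcal{A}}
\newcommand\cP{\mathcal{P}}
\newcommand\rH{\mathrm{H}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\Perf{\mathrm{Perf}}
\newcommand\per{\mathrm{per}}
\newcommand\Mat{\mathrm{Mat}}
\newcommand\map{\mathrm{map}}
\newcommand\HHom{\underline{\mathrm{Hom}}}
\newcommand\Mor{\mathrm{Mor}}
\newcommand\Iso{\mathrm{Iso}}
\newcommand\Null{\mathrm{Null}}
\newcommand\cone{\mathrm{cone}}
\newcommand\cocone{\mathrm{cocone}}
\newcommand\Spec{\mathrm{Spec}^{nc}}
\newcommand\ten{\otimes}
\newcommand\by{\times}
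\newcommand\pd{\partial}

\begin{document}

\title[Non-commutative moduli of perfect complexes]{A direct proof of geometricity for non-commutative moduli of perfect complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pridham's theorem that finite projective modules and perfect complexes over associative dg algebras are parametrised by non-commutative derived Artin prestacks. Hypergroupoid presentations are built from an atlas and the higher diagonals by a single Kan extension, and one lemma on nullhomotopies handles all of the diagonals. No cotangent complexes or derived representability theorems are needed.
\end{abstract}

\maketitle

\section*{Introduction}

A derived non-commutative (NC) prestack is a functor from connective differential graded associative algebras (DGAAs) to spaces. Such functors are not sheafified, so an atlas has to be surjective on points with values in every algebra. Pridham \cite{NCstacks} proved that the two basic moduli functors nevertheless have Artin presentations: the prestack $\cP$ of finite projective modules is submersive and $1$-geometric, and the prestack $\Perf$ of perfect complexes is $\infty$-geometric. These are Propositions 2.51 and 2.52 of \cite{NCstacks}, with underived versions in Proposition 2.15 and Corollary 2.29. We reprove all four statements, over an arbitrary base.

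The proof in \cite{NCstacks} has two stages. Underived presentations come from a theory of Artin dg categories, a cosimplicial resolution of the unit dg category, and obstruction calculations for complexes. They are then lifted along Postnikov towers by a non-commutative representability theorem, whose hypotheses require homogeneity, nilcompleteness and cotangent complexes. We dispense with both stages by working with derived objects from the start; the underived statements follow by restriction. The algebra involved amounts to Nakayama's lemma, lifting of idempotents, and connectivity of tensor products.

Our model is the commutative argument of To\"en and Vaqui\'e \cite[Proposition 3.7]{TV} (see also \cite{AG}). We take from it the filtration by amplitude, the inductive construction of atlases by cones, and the analysis of the diagonal by linear stacks. Two of its steps rely on a topology and have to be replaced. In place of local triviality of vector bundles we use idempotents, an idea taken from \cite{NCstacks}. In place of an open affine cover of the locus where a map is invertible, we use contracting homotopies of its cone.

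Geometricity is defined in terms of hypergroupoids, so we also have to pass from atlases to simplicial objects. A general theorem of this kind is \cite[Theorem 4.7]{stacks2}, proved by an induction with $2^n-1$ steps. We prove the version needed here directly: we choose a resolution without degeneracies, and then supply them by right Kan extension. Semi-simplicial hypercovers are themselves a standard tool; see \cite[\S A.5]{SAG}.

That formal step occupies \S\ref{formalsn}, leading to Proposition \ref{resprop}. In \S\ref{modulisn} we check its hypotheses and obtain the main results, Propositions \ref{projprop} and \ref{perfprop} and Corollary \ref{underivedcor}. The separate theory of stacky DGAAs in \cite[\S 3]{NCstacks} is not considered here.

\subsubsection*{Notation}

Complexes are graded homologically, with $M[1]$ raising degrees by $1$. We call $M$ $k$-connective if $\rH_iM=0$ for $i<k$, and connective if this holds for $k=0$. Limits, colimits, fibres, tensor products and Hom complexes $\HHom$ are always derived, and $\map$ denotes a mapping space. Modules are right modules by default, and $M_A:=M\ten_BA$ denotes base change along $B \to A$.

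\section{NC prestacks and their resolutions}\label{formalsn}

\subsection{The setup}

Fix a graded-commutative dg ring $R$ in non-negative degrees. Let $dg_+\Alg(R)$ be the category of $R$-DGAAs in non-negative degrees, and $\cA$ its $\infty$-categorical localisation at quasi-isomorphisms. This is the presentable $\infty$-category of connective associative $R$-algebras \cite[Theorem 4.1.8.4]{HA}. Any diagram in $\cA$ indexed by a small ordinary category is equivalent to a strict diagram in $dg_+\Alg(R)$ \cite[Proposition 1.3.4.25]{HA}, so it suffices to construct our simplicial objects, and the maps between them, in $\cA$.

\begin{definition}
A \emph{prestack} is a functor from $\cA$ to spaces. It is \emph{l.f.p.} if it preserves filtered colimits, and \emph{representable} if it has the form $\Spec B:=\map(B,-)$. We reserve the word \emph{affine} for prestacks which are both representable and l.f.p. A \emph{subprestack} is a subfunctor which is objectwise a union of path components.
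\end{definition}

Representable prestacks are closed under all small limits, and l.f.p.\ prestacks under finite limits.

\begin{definition}
A morphism $F \to G$ is \emph{formally submersive} if for every surjection $A \to A'$ in $dg_+\Alg(R)$ with nilpotent kernel, the map
\[
F(A) \to F(A')\by_{G(A')}G(A)
\]
is surjective on $\pi_0$. Equivalently, the map of fibres $F(A)_y \to F(A')_y$ is surjective on $\pi_0$ for each $y \in G(A)$.

A \emph{cover} is a formally submersive morphism of l.f.p.\ prestacks which is objectwise surjective on $\pi_0$. An \emph{atlas} is a cover with affine source.
\end{definition}

Formally submersive morphisms are stable under composition and pullback, and so are covers among l.f.p.\ prestacks.

For a simplicial prestack $X$ and a simplicial set $K$, write $X(K)$ for the limit of the $X_m$ over all simplices $\Delta^m \to K$. The following notions are from \cite[\S 2.2.1]{NCstacks}.

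\begin{definition}\label{geomdef}
A morphism $X \to Z$ of simplicial affines is a relative \emph{Artin $n$-hypergroupoid} if the maps
\[
X_m \to X(\Lambda^m_k)\by_{Z(\Lambda^m_k)}Z_m \qquad (0 \le k \le m)
\]
are covers for $m \ge 1$ and equivalences for $m>n$. The absolute notion is the case $Z=\Spec R$.

A prestack is \emph{sqc $n$-geometric} (sqc meaning strongly quasi-compact) if it is the realisation of an Artin $n$-hypergroupoid. A morphism of such prestacks is \emph{submersive} if it is the realisation of a relative Artin hypergroupoid $X \to Z$ with $X_0 \to Z_0$ formally submersive. It is \emph{open} if it is also the inclusion of a subprestack.

A prestack is \emph{$n$-geometric} (resp.\ \emph{$\infty$-geometric}) if it is a filtered colimit of open morphisms between sqc $n$-geometric prestacks, for fixed (resp.\ varying) $n$.
\end{definition}

\begin{remark}
In \cite{NCstacks}, the $X_m$ need not be l.f.p., and the horn maps are required to be formally submersive, to be relatively l.f.p., and to have sections on underived truncations. Our conditions imply these: any morphism of l.f.p.\ prestacks is relatively l.f.p., and a cover of an affine has a section by Yoneda's lemma. It makes no difference if the l.f.p.\ condition is tested on unbounded DGAAs, because $\tau_{\ge 0}$ preserves filtered colimits.
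\end{remark}

\subsection{Resolutions}

Let $X$ be a simplicial or semi-simplicial prestack over $F$, and $K$ correspondingly a simplicial or semi-simplicial set; we use the notation $\Delta^m$, $\pd\Delta^m$ and $X(K)$ in both cases. Write $X[K]$ for the limit defining $X(K)$, taken instead in prestacks over $F$. Then
\begin{equation}\label{releq}
X[K]\simeq X(K)\by_{F^K}F,
\end{equation}
where $F^K(A)$ is the space of maps from the geometric realisation of $K$ to $F(A)$. In particular $X[\emptyset]=F$, and $X[K]\simeq X(K)$ when $K$ is contractible.

\begin{definition}
An \emph{$n$-resolution} of an l.f.p.\ prestack $F$ is a simplicial or semi-simplicial affine $X$ over $F$ whose matching maps $X_m \to X[\pd\Delta^m]$ are covers for $m \ge 0$ and equivalences for $m \ge n$.
\end{definition}

\begin{lemma}\label{celllemma}
Let $X$ be an $n$-resolution of $F$, and take $K \subset L$, where $L$ has finitely many simplices in each dimension. Then $X[L] \to X[K]$ is a cover of l.f.p.\ prestacks. It is an equivalence if $K$ contains all simplices of $L$ of dimension $<n$.
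\end{lemma}
\begin{proof}
Build $L$ from $K$ by attaching cells in order of dimension. This writes the map as the limit of a tower of pullbacks of matching maps. Cells of dimension $\ge n$ contribute equivalences, and there are only finitely many others. The same argument starting from $\emptyset$ shows that $X[K]$ and $X[L]$ are finite limits of l.f.p.\ prestacks.
\end{proof}

\begin{lemma}\label{hgpdlemma}
A simplicial $n$-resolution $X$ of $F$ is an Artin $n$-hypergroupoid with realisation $F$.
\end{lemma}
\begin{proof}
The horn $\Lambda^m_k$ is contractible and contains all simplices of $\Delta^m$ of dimension $<m-1$, so \eqref{releq} and Lemma \ref{celllemma} give the horn conditions. For $x \in F(A)$, the fibres of $X_m(A) \to F(A)$ over $x$ form a simplicial space whose matching maps are all surjective on $\pi_0$. Such a simplicial space has contractible realisation \cite[Lemma 6.5.3.11]{HTT}. Realisation commutes with taking fibres over $F(A)$, so $|X| \simeq F$.
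\end{proof}

\begin{definition}\label{resdef}
For $n \ge 1$, call an l.f.p.\ prestack $F$ \emph{$n$-resolvable} if
\begin{enumerate}
\item $F$ has an atlas, and
\item for every $m \ge 1$ and every morphism $T \to F^{\pd\Delta^m}$ from an affine, the prestack $T\by_{F^{\pd\Delta^m}}F$ has an atlas, and is affine if $m \ge n$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{resprop}
An $n$-resolvable prestack $F$ has a simplicial $n$-resolution, and hence is sqc $n$-geometric.
\end{proposition}
\begin{proof}
We first construct a semi-simplicial $n$-resolution $Y$, starting from an atlas $Y_0 \to F$. As there are no degeneracies, to extend $Y$ from degrees $<m$ to degree $m$ is just to choose an object $Y_m$ with a map to $Y[\pd\Delta^m]$ \cite[Proposition A.2.9.14]{HTT}. Now $Y(\pd\Delta^m)$ is a finite limit of affines, so is affine. By \eqref{releq} and condition (2), we may take $Y_m \to Y[\pd\Delta^m]$ to be an atlas, and to be the identity when $m \ge n$.

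Let $u$ be the functor which forgets degeneracy operators, so $uK$ has the same simplices as $K$, including the degenerate ones. Define a simplicial prestack over $F$ by
\[
X_m:=Y[u\Delta^m].
\]
Forgetting degeneracies does not change the homotopy type \cite[Lemma 6.5.3.7]{HTT}, so $u\Delta^m$ is contractible. Thus $X_m \simeq Y(u\Delta^m)$ is a limit of representables. It is l.f.p.\ by Lemma \ref{celllemma}, and hence affine.

Being a restriction functor on presheaves of spaces, $u$ preserves colimits, so $X[K]\simeq Y[uK]$ for all $K$. The $m$th matching map of $X$ is therefore
\[
Y[u\Delta^m] \to Y[u\pd\Delta^m].
\]
By Lemma \ref{celllemma} this is a cover. It is an equivalence for $m \ge n$, since $\pd\Delta^m$ contains all simplices of $\Delta^m$ of dimension $<m$.
\end{proof}

\begin{lemma}\label{openlemma}
If $F \subset G$ is a formally submersive inclusion of $n$-resolvable prestacks, then it is open.
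\end{lemma}
\begin{proof}
Take a simplicial $n$-resolution $Z$ of $G$ and an atlas $U \to F$. By condition (2) for $m=1$, the prestack $Z_0\by_GU$ has an atlas $W$, which is then also an atlas for $Z_0\by_GF$. Define a simplicial affine by
\[
X_m:=Z_m\by_{Z_0^{m+1}}W^{m+1}.
\]
Its map to $G$ factors through $F$, and for non-empty $K$ we have $X[K]\simeq Z[K]\by_{Z_0^{K_0}}W^{K_0}$. The matching maps of $X$ are thus the cover $W \to F$ in degree $0$, and pullbacks of those of $Z$ in higher degrees. Hence $X$ is an $n$-resolution of $F$, and $X \to Z$ realises the inclusion.

The relative horn maps of $X \to Z$ are pullbacks of the cover $W \to Z_0\by_GF$ for $m=1$. For $m \ge 2$ they are equivalences, because the horn contains every vertex. Finally, $X_0=W \to Z_0\by_GF \to Z_0$ is formally submersive.
\end{proof}

\section{Moduli of modules}\label{modulisn}

\subsection{Perfect modules}

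For $A \in \cA$, let $\per(A)$ be the $\infty$-category of perfect $A$-modules, the thick subcategory generated by $A$. Let $\Perf(A)$ be its maximal $\infty$-groupoid, and $\cP(A) \subset \Perf(A)$ the space of finite projective modules, meaning direct summands of some $A^r$.

We use two standard facts. A perfect module is bounded below, and its lowest homology group is finitely generated over $\rH_0A$ \cite[Corollary 7.2.4.5]{HA}. Idempotents split in the homotopy category of $A$-modules \cite[Proposition 3.2]{BN}, so the summands of $A^r$ are the images of idempotents in $\Mat_r(\rH_0A)$.

Write $P^*:=\HHom_A(P,A)$ and $A^e:=A^{\mathrm{opp}}\ten_RA$. For perfect $P,Q$ and any $A$-bimodule $M$, duality gives
\begin{equation}\label{homeq}
\HHom_A(P,Q\ten_AM)\simeq Q\ten_AM\ten_AP^* \simeq \HHom_{A^e}(Q^*\ten_RP,M),
\end{equation}
and $Q^*\ten_RP$ is perfect over $A^e$.

\begin{lemma}[{cf.\ \cite[Lemma 2.10]{TV}}]\label{lfplemma}
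The prestack $\Perf$ is l.f.p.
\end{lemma}
\begin{proof}
For a filtered colimit $A=\varinjlim A_i$, the exact functor $\varinjlim\per(A_i) \to \per(A)$ is fully faithful by \eqref{homeq}, and its image contains $A$. The image is closed under retracts, since an idempotent in the homotopy category descends to some $A_i$ and splits there. The functor is thus an equivalence.
\end{proof}

\begin{lemma}\label{nillemma}
Take $A \to A'$ in $\cA$ with $\rH_0A \to \rH_0A'$ a surjection with nilpotent kernel, and let $P$ be a bounded below $A$-module.
\begin{enumerate}
\item If $P_{A'}$ is $k$-connective, then so is $P$. In particular, base change detects equivalences between bounded below modules.
\item If $P$ is connective and $E \in \cP(A)$, then every map $E_{A'} \to P_{A'}$ lifts up to homotopy to a map $E \to P$.
\item Every summand of $(A')^r$ is the base change of a summand of $A^r$.
\end{enumerate}
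\end{lemma}
\begin{proof}
If $P$ is $j$-connective, then $\rH_j(P_{A'})=\rH_jP\ten_{\rH_0A}\rH_0A'$. By nilpotence this vanishes only if $\rH_jP$ does, giving (1). For $j=0$, the same formula gives (2) when $E=A$, and hence for summands of $A^r$. Part (3) holds because idempotents lift along the nilpotent surjection $\Mat_r(\rH_0A) \to \Mat_r(\rH_0A')$.
\end{proof}

\begin{remark}
In \cite{NCstacks}, projectivity is tested after base change to $\rH_0A$. This gives the same prestack $\cP$. Indeed, suppose that $P$ is bounded below, with $P_{\rH_0A}$ finite projective in degree $0$. Then the lemma lifts $P_{\rH_0A}$ to some $E \in \cP(A)$, and lifts the identity to an equivalence $E \to P$.
\end{remark}

\begin{definition}
A perfect module $P$ has \emph{amplitude in $[a,b]$} if $P$ is $a$-connective and $P^*$ is $(-b)$-connective.
\end{definition}

This condition is stable under base change, and every perfect module satisfies it for some $a,b$.

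\begin{lemma}\label{syzlemma}
Let $P \in \per(A)$ have amplitude in $[0,d]$. If $d=0$, then $P \in \cP(A)$. If $d>0$, then $P\simeq\cone(Q \to A^r)$ for some $r$ and some $Q$ with amplitude in $[0,d-1]$.
\end{lemma}
\begin{proof}
Choose $A^r \to P$ surjective on $\rH_0$; its cocone $Q$ is perfect and connective. If $d=0$, the connecting map lies in $\rH_0(Q[1]\ten_AP^*)=0$, so $P$ is a summand of $A^r$. If $d>0$, then $Q^*\simeq\cone(P^* \to A^r)$ is $(1-d)$-connective.
\end{proof}

\subsection{Nullhomotopies and higher diagonals}

We describe prestacks over an affine $\Spec B$ by giving their fibres over the points $B \to A$.

\begin{definition}
For perfect $B$-modules $P,Q$, let $\Mor(P,Q)$ be the prestack over $\Spec B$ with fibres $\map_A(P_A,Q_A)$. For $f \colon P \to Q$, let $\Null(f)$ be the prestack whose fibres are the spaces of paths from $f_A$ to $0$ in $\map_A(P_A,Q_A)$.
\end{definition}

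\begin{lemma}\label{nulllemma}
The prestacks $\Null(f)$ and $\Mor(P,Q)$ have atlases. The first is affine if $Q^*\ten_RP$ is $(-1)$-connective, and the second if $Q^*\ten_RP$ is connective.
\end{lemma}
\begin{proof}
Since $\Mor(P,Q)\simeq\Null(0 \colon P[-1] \to Q)$, it suffices to consider $\Null(f)$. By \eqref{homeq}, $f$ corresponds to a bimodule map $\lambda \colon L \to B$ with $L=Q^*\ten_RP$, and $\Null(f)$ is the prestack $\Null(\lambda)$ of nullhomotopies of the composite $L \to B \to A$. We prove the statement for any perfect bimodule $L$. Perfectness ensures that $\Null(\lambda)$ is l.f.p.

If $L$ is $(-1)$-connective, then $N:=\cone(\lambda)$ is connective. A nullhomotopy of $L \to A$ is the same as an extension of the bimodule map $B \to A$ to $N$. Writing $T_B$ for the tensor algebra over $B$, it follows that $\Null(\lambda)$ is represented by the pushout of $T_B(N) \leftarrow T_B(B) \to B$ in $\cA$.

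In general, by repeatedly killing generators of the lowest homology group, we obtain an exact triangle $K \to L \to L'$ in which $L'$ is $(-1)$-connective and $K$ is a finite extension of bimodules $B^e[i]$ with $i \le -2$. Then
\begin{equation}\label{conneq}
\HHom_{B^e}(K,M) \text{ is $2$-connective for every connective bimodule } M.
\end{equation}
Taking $M=B$ shows that $\lambda$ factors through a map $\lambda' \colon L' \to B$, and we have just seen that $\Null(\lambda')$ is affine. Let $V$ be the prestack over $\Spec B$ with fibres $\Omega\,\map_{B^e}(K,A)$. Taking path spaces in the fibre sequence
\[
\map_{B^e}(L',A) \to \map_{B^e}(L,A) \to \map_{B^e}(K,A)
\]
exhibits $\Null(\lambda') \to \Null(\lambda)$ as a pullback of the zero section $\Spec B \to V$.

It remains to see that the zero section is a cover. It is surjective because $\Omega\,\map_{B^e}(K,A)$ is connected, by \eqref{conneq}. For a nilpotent surjection $A \to A'$ with kernel $J$, the fibre of $\Omega\,\map_{B^e}(K,A) \to \Omega\,\map_{B^e}(K,A')$ over $0$ is $\Omega\,\map_{B^e}(K,J)$. This too is connected by \eqref{conneq}, which gives formal submersiveness.
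\end{proof}

\begin{proposition}\label{imageprop}
Let $U \to \Perf$ be a formally submersive morphism from an affine, classifying a module with amplitude in $[a,a+d]$. Let $F \subset \Perf$ be the subprestack of components in its image. Then $F$ is $(d+1)$-resolvable, and $F \to \Perf$ is formally submersive.
\end{proposition}
\begin{proof}
The image $F$ is l.f.p.\ because $U$ and $\Perf$ are, and $U \to F$ is an atlas. Given a nilpotent surjection $A \to A'$ and $P \in \Perf(A)$ with $P_{A'}$ in the image of $U(A')$, the lifting property puts $P$ in the image of $U(A)$. Thus $F \to \Perf$ is formally submersive. It remains to check condition (2) of Definition \ref{resdef} for an affine $T=\Spec B$.

For $m=1$, the map $T \to F \by F$ classifies modules $P,Q$, and the fibre product is the subprestack $\Iso(P,Q) \subset \Mor(P,Q)$ of equivalences. By Lemma \ref{nulllemma} there is an atlas $W \to \Mor(P,Q)$, which we take to be the identity if $d=0$. Let $C$ be the cone of the tautological map over $W$. The space of nullhomotopies of $\mathrm{id}_{C_A}$ is contractible if $C_A\simeq 0$, and empty otherwise. Hence
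\[
W\by_{\Mor(P,Q)}\Iso(P,Q)\simeq\Null(\mathrm{id}_C).
\]
This prestack covers $\Iso(P,Q)$, and it has an atlas by Lemma \ref{nulllemma}. If $d=0$, then $C$ has amplitude in $[a,a+1]$, so $C^*\ten_RC$ is $(-1)$-connective and $\Iso(P,Q)\simeq\Null(\mathrm{id}_C)$ is affine.

For $m \ge 2$, choose a basepoint in the sphere $\pd\Delta^m$. The map $T \to F^{\pd\Delta^m}$ then consists of $P \in F(B)$ and $\alpha \in \Omega^{m-1}(F(B),P)$, and the fibre product parametrises paths from $\alpha_A$ to the basepoint of $\Omega^{m-1}(F(A),P_A)$. Now $\Omega(F(A),P_A)$ is the space of self-equivalences of $P_A$. Subtracting the identity identifies it, naturally in $A$, with a union of components of $\map_A(P_A,P_A)$ based at $0$. Thus $\alpha$ gives a map $f \colon P[m-2] \to P$, and the fibre product is $\Null(f)$. By Lemma \ref{nulllemma} this has an atlas. It is affine for $m \ge d+1$, because $P^*\ten_RP[m-2]$ is $(m-2-d)$-connective.
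\end{proof}

\subsection{Moduli of projective modules}

\begin{definition}
Let $I_r(A)$ be the space of triples $(E,D,\phi)$, with $E,D \in \Perf(A)$ and $\phi \colon A^r \to E \oplus D$ an equivalence. Define $I_r \to \Perf$ by $(E,D,\phi) \mapsto E$.
\end{definition}

\begin{lemma}\label{idemlemma}
The prestack $I_r$ is affine, and is formally submersive over both $\Perf$ and $\Spec R$.
\end{lemma}
\begin{proof}
As a fibre of $\oplus \colon \Perf\by\Perf \to \Perf$, the prestack $I_r$ is l.f.p. Modules over $A \by A$ are pairs of $A$-modules, so a decomposition of $A^r$ is the same as an $A$-linear action of the $R$-algebra $R \by R$ on $A^r$. Actions on a module are classified by algebra maps to its endomorphism algebra \cite[\S 4.7.1]{HA}, so
\[
I_r(A)\simeq\map_{\cA}(R \by R,\Mat_r(A)).
\]
This preserves limits in $A$. An accessible limit-preserving functor from a presentable $\infty$-category to spaces is of the form $\map(B,-)$ \cite[Proposition 5.5.2.7]{HTT}, so $I_r$ is affine.

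Take a nilpotent surjection $A \to A'$, a module $E \in \Perf(A)$ and an equivalence $\phi' \colon (A')^r \to E_{A'}\oplus D'$. We apply Lemma \ref{nillemma}. By (1), $E$ is connective, and by (3), $D'$ lifts to some $D \in \cP(A)$. By (2), $\phi'$ lifts to a map $A^r \to E \oplus D$, which is an equivalence by (1). Thus $I_r \to \Perf$ is formally submersive. If no lift $E$ is prescribed, then (3) supplies one, so $I_r \to \Spec R$ is also formally submersive.
\end{proof}

\begin{proposition}\label{projprop}
The derived NC prestack $\cP$ is Artin $1$-geometric and submersive over $\Spec R$.
\end{proposition}
\begin{proof}
The image $F_{r,0}$ of $I_r$ in $\Perf$ consists of the summands of $A^r$, so $\cP$ is the increasing union of the $F_{r,0}$. By Lemma \ref{idemlemma} and Proposition \ref{imageprop}, each $F_{r,0}$ is $1$-resolvable. It is also formally submersive over $\Perf$, and hence over $F_{r+1,0}$. By Proposition \ref{resprop} and Lemma \ref{openlemma}, the $F_{r,0}$ are sqc $1$-geometric and the inclusions are open.

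For a simplicial $1$-resolution $X$ of $F_{r,0}$, the composite $X_0 \to F_{r,0} \to \Spec R$ is formally submersive by Lemma \ref{nillemma}(3), so each $F_{r,0}$ is submersive.
\end{proof}

\subsection{Moduli of perfect complexes}

\begin{definition}
For $d \ge 1$, let $F_{r,d}(A) \subset \Perf(A)$ consist of the modules equivalent to $\cone(Q \to E)$ for some map with $Q \in F_{r,d-1}(A)$ and $E \in F_{r,0}(A)$.
\end{definition}

By induction on $d$, these modules have amplitude in $[0,d]$, and
\begin{equation}\label{nesteq}
F_{r,d}\subset F_{r+1,d}, \qquad F_{r,d}\subset F_{r,d+1}, \qquad F_{r,d}[1]\subset F_{r,d+1}.
\end{equation}

\begin{lemma}\label{conelemma}
Each $F_{r,d}$ is the image of a formally submersive morphism $U_{r,d} \to \Perf$ from an affine.
\end{lemma}
\begin{proof}
Set $U_{r,0}:=I_r$. Given $U_{r,d-1}$, let $Q$ and $E$ be the modules on the affine $U_{r,d-1}\by I_r$ coming from its two factors, and set
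\[
U_{r,d}:=\Mor(Q,E),
\]
mapping to $\Perf$ by taking cones. The image is $F_{r,d}$. Since $E^*\ten_RQ$ is connective, $U_{r,d}$ is affine by Lemma \ref{nulllemma}.

Giving a map $Q \to E$ with cone $P$ is equivalent to giving a map $E \to P$ with cocone $Q$. The fibre of $U_{r,d}(A)$ over $P \in \Perf(A)$ is therefore the space of successive choices of
\begin{enumerate}
\item[(a)] a point of $I_r(A)$, with associated module $E$;
\item[(b)] a map $\pi \colon E \to P$;
\item[(c)] a point in the fibre of $U_{r,d-1}(A) \to \Perf(A)$ over $\cocone(\pi)$.
\end{enumerate}
Suppose that $A \to A'$ is a nilpotent surjection and that we are given such data for $P_{A'}$. Then $P_{A'}$ is connective, so $P$ is connective by Lemma \ref{nillemma}(1). We can now lift (a) by Lemma \ref{idemlemma}, then (b) by Lemma \ref{nillemma}(2), and then (c) by the inductive hypothesis.
\end{proof}

\begin{proposition}\label{perfprop}
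The derived NC prestack $\Perf$ is Artin $\infty$-geometric. Explicitly, it is the union of the sqc $(2r+1)$-geometric prestacks $G_r:=F_{r,2r}[-r]$ along open inclusions $G_r \subset G_{r+1}$.
\end{proposition}
\begin{proof}
The $G_r$ are nested by \eqref{nesteq}. If $P$ has amplitude in $[-s,s]$, then repeated use of Lemma \ref{syzlemma} puts $P[s]$ in $F_{r,2s}$ for some $r \ge s$. By \eqref{nesteq}, $P[r]$ then lies in $F_{r,r+s}\subset F_{r,2r}$. Thus $\Perf=\bigcup_rG_r$.

Shifting is an automorphism of $\Perf$, so Lemma \ref{conelemma} and Proposition \ref{imageprop} show that $G_r$ is $(2r+1)$-resolvable. They also show that it is formally submersive over $\Perf$, and hence over $G_{r+1}$. Proposition \ref{resprop} now gives geometricity of $G_r$, and Lemma \ref{openlemma} with $n=2r+3$ gives openness of the inclusion.
\end{proof}

For an ordinary commutative ring $R$, the underived notions of \cite[\S 2.1.1]{NCstacks} are obtained by replacing $\cA$ with the category $\Alg(R)$ of associative $R$-algebras.

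\begin{corollary}\label{underivedcor}
As NC prestacks on $\Alg(R)$, the nerve of the groupoid of finite projective modules is submersive and Artin $1$-geometric, and $\Perf$ is Artin $\infty$-geometric.
\end{corollary}
\begin{proof}
Restriction of prestacks to $\Alg(R) \subset \cA$ preserves limits, colimits and subprestacks, and sends $\Spec B$ to $\Spec \rH_0B$. It also preserves the l.f.p., lifting and surjectivity conditions. The presentations in Propositions \ref{projprop} and \ref{perfprop} therefore restrict to the required ones.
\end{proof}

\end{document}
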